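\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\ba}{\mathbf a}
\newcommand{\br}{\mathbf r}
\newcommand{\bn}{\mathbf n}
\newcommand{\bi}{\mathbf i}

\title{The variance of almost-primes of high order in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We evaluate the variance of weighted almost-primes in short intervals of integers when the order $k$ of the weight is large, assuming at most the Riemann Hypothesis. Let $C\log\log X\leq k\leq(\log X)^c$. We prove unconditionally that the variance of $\Lambda^{*k}$ is at least $1-o(1)$ times the value conjectured by Irfan, for all $H\leq X^c$. On RH, we prove the conjectured asymptotic for $H\leq X^{c/\log k}$. For fixed $k$, both statements hold on average up to a factor $1+O(e^{-ck})$. On RH, we also prove the asymptotic conjectured by Rodgers for $\Lambda_k=\mu*\log^k$, for growing $k$ and $X^\epsilon\leq H\leq X^{1/2-\epsilon}$, and obtain formulae for convolution powers of $\Lambda_k$ in longer intervals. No hypothesis on correlations of primes or of zeros is used.
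\end{abstract}
\maketitle

\section{Introduction}

\subsection{Classical theory.}
Let $f$ be an arithmetic function with Dirichlet series $\mathcal F(s)$. Put
\[
E_f(x):=\sum_{n\leq x}f(n)-\operatorname*{Res}_{s=1}\mathcal F(s)\frac{x^s}{s},
\qquad \Delta_f(x;H):=E_f(x+H)-E_f(x),
\]
and
\[
\mathcal V(f;X,H):=\frac1{XH}\int_X^{2X}|\Delta_f(x;H)|^2\,dx.
\]
For the von Mangoldt function, one expects $\mathcal V(\Lambda;X,H)\sim\log(X/H)$. Goldston and Montgomery \cite{GM} showed that, on the Riemann Hypothesis (RH), this amounts to the strong pair-correlation conjecture. The generalised Riemann Hypothesis is known to give the lower bound $(\frac12-o(1))\log(X/H^3)$ for $H\leq X^{1/3-\epsilon}$, by work of Goldston and Y\i ld\i r\i m \cite{GY}. This is at most half of the expected value.

\subsection{Variance of almost-primes.}
Two families of weights extend $\Lambda$ to almost-primes. These are the convolution powers $\Lambda^{*k}$ and the functions $\Lambda_k=\mu*\log^k$. Kuperberg and Lal\'in \cite{KL} expressed the large-$q$ variance of $\Lambda^{*k}$ over $\mathbb F_q[T]$ through
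\[
I_k(n;N):=\int_{\mathrm U(N)}\Bigl|\sum_{\substack{j_1+\cdots+j_k=n\\ j_i\geq1}}
\operatorname{Tr}(g^{j_1})\cdots\operatorname{Tr}(g^{j_k})\Bigr|^2dg.
\]
Irfan \cite{Irfan} determined $\delta_k(c):=\lim_{N\to\infty}N^{1-2k}I_k(\lfloor cN\rfloor;N)$ and made the first conjecture below. The second is the dyadic variance case of a conjecture of Rodgers \cite{Rodgers}.

\begin{conjecture}[Irfan]\label{conj:I}
For fixed $k\geq1$ and $0<\eta<1$,
\[
\mathcal V(\Lambda^{*k};X,X^\eta)\sim\mathfrak D_k(\eta)(\log X)^{2k-1},
\qquad \mathfrak D_k(\eta):=(1-\eta)^{2k-1}\delta_k\Bigl(\frac1{1-\eta}\Bigr).
\]
\end{conjecture}

\begin{conjecture}[Rodgers]\label{conj:R}
For fixed $k\geq1$ and $1\leq H\leq X^{1-\epsilon}$,
\[
\mathcal V(\Lambda_k;X,H)\sim\frac{k^2}{2k-1}\Bigl(\log\frac XH\Bigr)^{2k-1}.
\]
\end{conjecture}

Baluyot, Conrey, Irfan and Snaith \cite{BCIS} deduce Conjecture~\ref{conj:I} from RH together with a conjecture on shifted moments of $\zeta'/\zeta$. An averaged form of Conjecture~\ref{conj:R} follows from the GUE conjecture \cite[\S1.4]{Rodgers}, and Farmer, Gonek, Lee and Lester \cite{FGLL} relate similar statistics to correlations of zeros. Each of these approaches requires a random matrix hypothesis to produce an asymptotic. For arithmetic progressions, lower bounds for the variance of $\Lambda_k$ were given by Knafo \cite{Knafo}, and for primes and divisor functions by Harper and Soundararajan \cite{HS}.

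\subsection{Long Dirichlet polynomials.}
The variance is essentially the mean square, at height $T=X/H$, of a Dirichlet polynomial of length $X$. Since $X>T$, the usual approach needs estimates for shifted convolution sums \cite{GG}, and these are not available for almost-primes. We show that they can be avoided when $k$ is large.

For $\Lambda^{*k}$, the Dirichlet polynomial is a polynomial of degree $k$ in a few sums over primes. On the region that carries most of its Gaussian mass, a polynomial of high degree is exponentially close to one of smaller degree. Lowering the degree shortens the Dirichlet polynomial, and we arrange that the error of approximation also has a short majorant. For $\Lambda_k$, the shortening comes instead from the functional equation.

We do not prove either conjecture for any fixed $k$. Our asymptotic formulae require $k$ to be at least a constant multiple of $\log\log X$. For fixed $k$, we obtain an averaged statement whose relative error is exponentially small in $k$.

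\section{Main results}

\subsection{Von Mangoldt convolutions}
The first theorem gives the conjectured constant as an unconditional lower bound in intervals of polynomial length, and as an asymptotic on RH in somewhat shorter intervals.

\begin{theorem}\label{thm:A}
There are absolute constants $c,C>0$ such that the following holds when $X$ is large, $C\log\log X\leq k\leq(\log X)^c$ and $H=X^\eta$.
\begin{enumerate}
\item[(i)] If $0\leq\eta\leq c$, then unconditionally
\[
\mathcal V(\Lambda^{*k};X,H)\geq\bigl(1-O((\log X)^{-c})\bigr)\,\mathfrak D_k(\eta)(\log X)^{2k-1}.
\]
\item[(ii)] If RH holds and $0\leq\eta\leq c/\log k$, then
\[
\mathcal V(\Lambda^{*k};X,H)=\bigl(1+O((\log X)^{-c})\bigr)\,\mathfrak D_k(\eta)(\log X)^{2k-1}.
\]
\end{enumerate}
\end{theorem}

For the smallest permitted $k$, part (ii) covers $H\leq X^{c'/\log\log\log X}$. By comparison, the square of the expected sum over $(x,x+H]$ exceeds the predicted mean square of $\Delta_{\Lambda^{*k}}(x;H)$ once $H>k!\log X$. Beyond that length the off-diagonal terms cannot be discarded trivially.

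To treat fixed $k$, we average over a longer range. Put $\eta_x=1-\log T/\log x$ and
\[
\mathcal R_k(X,T):=
T\int_X^{X^{1+1/k}}\bigl|\Delta_{\Lambda^{*k}}(x;x/T)\bigr|^2\frac{dx}{x^2}
\bigg/\int_X^{X^{1+1/k}}\mathfrak D_k(\eta_x)(\log x)^{2k-1}\frac{dx}x.
\]
The averaged form of Conjecture~\ref{conj:I} is that this ratio tends to $1$.

\begin{theorem}\label{thm:B}
There are absolute constants $c,C>0$ such that the following holds for $k\geq C$, $X\geq X_0(k)$ and $T=X^{1-\eta}$. If $0\leq\eta\leq c$, then unconditionally $\mathcal R_k(X,T)\geq1-e^{-ck}$. If RH holds and $0\leq\eta\leq c/\log k$, then $|\mathcal R_k(X,T)-1|\leq e^{-ck}$.
\end{theorem}

\subsection{Generalised von Mangoldt functions}
In the ranges above, $\mathfrak D_k(\eta)$ is exponentially close to the constant $k!/(2k-1)!$ given by the diagonal terms (Proposition~\ref{prop:rmt}). In the next theorem the off-diagonal terms change the order of magnitude.

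\begin{theorem}\label{thm:C}
Assume RH. Fix an integer $r\geq1$ and $\epsilon>0$, and put $T=X/H$. There is a constant $C=C(r,\epsilon)$ such that, as $X\to\infty$,
\begin{equation}\label{eq:C}
\mathcal V(\Lambda_k^{*r};X,H)\sim
\frac{(k/2)^{r^2}}{(r^2-1)!}\,(\log T)^{2rk-r^2}\Bigl(\log\frac X{T^r}\Bigr)^{r^2-1},
\end{equation}
uniformly for $C\log\log X\leq k\leq(\log X)^{1/4}$ and $T^{r+\epsilon}\leq X\leq T^{r+1-\epsilon}$.
\end{theorem}

Since $k/2\sim k^2/(2k-1)$, the case $r=1$ is the formula of Conjecture~\ref{conj:R}, for such $k$ and for $X^\epsilon\leq H\leq X^{1/2-\epsilon}$. As $r$ varies, the theorem covers every length $X^\eta$ with $0<\eta<1$ and $1/(1-\eta)\notin\mathbb Z$.

Section~\ref{sec:reduction} reduces the theorems to mean values and estimates $\mathfrak D_k(\eta)$. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:powers}, and Theorem~\ref{thm:C} in Section~\ref{sec:fe}.

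\section{Reduction to mean values}\label{sec:reduction}

\subsection{Notation and standard estimates}
Write $L=\log X$. The symbol $\E$ denotes expectation in the model where the $p^{-it}$ are replaced by independent random variables, uniform on the unit circle.

We use the classical mean value theorem and the following two consequences. First, if $x^j\leq T$, then $\sum_{p\leq x}c_pp^{-it}$ has $2j$-th moment $O(j!(\sum|c_p|^2)^j)$ over $t\asymp T$. Second, if $M$ is a Dirichlet polynomial of length at most $T$ and $0<h\leq T$, then
\begin{equation}\label{eq:gallagher}
\frac1T\int_{|t|\leq10T}\sup_{|s|\leq h}|M(t+s)|^2\,dt\ll(1+h\log T)\,\E|M|^2.
\end{equation}
Indeed, the supremum is at most $\int_{t-h}^{t+h}(|M|^2/h+2|MM'|)$.

We also need two results of Selberg. The first \cite[Theorem~9.19(C)]{T} is
\begin{equation}\label{eq:density}
N(\sigma,T)\ll T^{1-(\sigma-1/2)/4}\log T\qquad(1/2\leq\sigma\leq1).
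\end{equation}
For the second \cite[\S14.21]{T}, assume RH, let $4\leq x\leq t^2$, and put $\sigma=\frac12+1/\log x$. There are weights $0\leq\Lambda_x(n)\leq\Lambda(n)$, supported on $n\leq x^2$, such that with $S_x(t)=\sum\Lambda_x(n)n^{-\sigma-it}$,
\begin{gather}
\sum_\rho\frac1{1+(t-\Im\rho)^2\log^2x}\ll\frac{\log t+|S_x(t)|}{\log x},\label{eq:sel1}\\
\log\zeta(\sigma+it)=\sum_{n\geq2}\frac{\Lambda_x(n)}{n^{\sigma+it}\log n}
+O\Bigl(\frac{\log t+|S_x(t)|}{\log x}\Bigr).\label{eq:sel2}
\end{gather}
Here $\rho$ runs over the non-trivial zeros, and \eqref{eq:sel2} is the integrated form of Selberg's formula for $\zeta'/\zeta$.

\subsection{From mean values to short intervals}
Let $U$ be either $\log2$ or $L/k$, and put $y(x)=U^{-1}\log(x/X)$. A \emph{test function} is a smooth function $\Omega(y,\tau)$ supported in $[-2,3]\times[\frac12,4]$. We write $\|\Omega\|$ for its $C^J$ norm, where $J$ is a large constant. For real-valued $f$, define
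\[
\mathcal I(\Omega;T):=\frac1T\int\Bigl|\int x^{-1/2-it}\,\Omega(y(x),t/T)\,dE_f(x)\Bigr|^2dt.
\]
For a smooth function $v$ supported in $[-2,3]$, put $D_v(t)=\int x^{-1/2-it}v(y(x))\,dE_f(x)$. Upper bounds will require the estimate
\begin{equation}\label{eq:pointwise}
D_v(t)\ll X^{\kappa/10}(1+|t|/X)^{1/4}\|v\|\qquad(t\in\mathbb R).
\end{equation}

On RH, we have $D_v(t)=\frac1{2\pi i}\int_{(\sigma)}\mathcal F(\frac12+it+z)\tilde v(z)\,dz$ for $0<\sigma\leq\frac14$, where
\[
\tilde v(z)=\int v(y(x))x^{z-1}dx\ll UX^{2\sigma}(1+|z|)^{-2}\|v\|.
\]
Let $3\leq k\leq L^{1/4}$. For $f=\Lambda^{*k}$, take $\sigma=1/L$ and use $(\zeta'/\zeta)(\frac12+\sigma+iu)\ll L\log(X+|u|)$. This gives \eqref{eq:pointwise} whenever $\kappa\gg1/\log k$. For $f=\Lambda_k^{*r}$ and fixed $\kappa>0$, take $\sigma=\kappa/100$. Cauchy's estimate gives $\mathcal F(\frac12+\sigma+iu)\ll k^{O(k)}(1+|u|)^{\kappa/100}$, and \eqref{eq:pointwise} again follows.

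\begin{proposition}\label{prop:transfer}
Let $L^4\leq X^\kappa\leq T\leq X$, and let $\varepsilon\geq1/L$ be sufficiently small. Let $\cD$ be continuous on $[-2,3]$, with $\cD(y)\asymp\cD(0)\geq1$. Suppose that, for all test functions and all $X^{-\kappa}\leq T'/T\leq X^\kappa$,
\begin{equation}\label{eq:hyp}
\mathcal I(\Omega;T')\geq\varrho(T')\,U\Bigl(\iint|\Omega(y,\tau)|^2\cD(y)\,dy\,d\tau
+O\bigl(\varepsilon\cD(0)\|\Omega\|^2\bigr)\Bigr),
\end{equation}
where $|\log\varrho(T')|\leq L^{-1/2}|\log(T'/T)|$. Then, with $\varepsilon'=\varepsilon^{1/(4J+4)}$,
\begin{align*}
\mathcal V(f;X,X/T)&\geq(1+O(\varepsilon'))\,U\int_0^12^y\cD(y)\,dy&&\text{if }U=\log2,\\
T\int_X^{Xe^U}\Delta_f(x;x/T)^2\frac{dx}{x^2}&\geq(1+O(\varepsilon'))\,U\int_0^1\cD(y)\,dy&&\text{if }U=L/k.
\end{align*}
If \eqref{eq:hyp} is an equality and \eqref{eq:pointwise} holds, then the conclusions are equalities.
\end{proposition}

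\begin{proof}
In the first case put $h(x)=X/T$, $\varkappa(y)=2^{-y}$ and $w_0(y)=2^y\mathbf 1_{[0,1]}(y)$. In the second put $h(x)=x/T$, $\varkappa=1$ and $w_0=\mathbf 1_{[0,1]}$. Let $R=\varepsilon^{-1/(2J+2)}$. Let $w\geq0$ be a smooth minorant or majorant of $w_0$, with $w^{(j)}\ll R^j$, which equals $w_0$ except within $1/R$ of $0$ and $1$. Set
\[
G(x)=w(y(x))x^{-1/2}\Delta_f(x;h(x)),\qquad\tilde G(t)=\int G(x)x^{-1-it}dx.
\]
It is enough to compare $T\int G^2\,dx/x=\frac T\pi\int_0^\infty|\tilde G|^2dt$ with $U\int w^2\varkappa\cD$, allowing an error $O(R^{-1/2}U\cD(0))$.

Interchanging the integrals gives $\tilde G(t)=T^{-1}\int x^{-1/2-it}K(y(x),t/T)\,dE_f(x)$, where
\[
K(y,\tau)=\int_0^{\varkappa_T(y)}w\Bigl(y-\frac u{TU}\Bigr)e^{u/2T+i\tau u}\,du.
\]
Here $\varkappa_T(y)$ is $-T\log(1-2^{-y}/T)$ or $T\log(1+1/T)$, respectively. We have $K\ll\min(1,1/|\tau|)$, and Plancherel's theorem gives $\int_0^\infty|K|^2d\tau=\pi w^2\varkappa+O(R/T)$.

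Choose a smooth $\phi$ supported in $[\frac12,2]$ with $\sum_{j\in\mathbb Z}\phi(2^{-j}\tau)^2=1$ for $\tau>0$. Put $\Omega_j(y,\tau)=K(y,2^j\tau)\phi(\tau)$. Then
\[
T\int_0^\infty|\tilde G|^2dt=\sum_j2^j\,\mathcal I(\Omega_j;2^jT),
\]
and $\|\Omega_j\|\ll R^J$ for $2^j\leq R$. Applying \eqref{eq:hyp} to the terms with $1/R\leq2^j\leq R$ gives $\pi U\int w^2\varkappa\cD+O(U\cD(0)/R)$. The other terms are non-negative, so the lower bounds follow.

For the upper bounds, consider first the terms with $2^j<1/R$. They contribute $O(R^{-1/2}U\cD(0))$, by \eqref{eq:hyp} when $2^j\geq X^{-\kappa}$ and by \eqref{eq:pointwise} otherwise. For $2^j>R$ we use the averaging device of Saffari and Vaughan \cite{SV}. With $\delta_0=4/(RT)$,
\[
\int_{RT/2}^\infty|\tilde G|^2dt\ll\frac1{\delta_0}\int_0^{\delta_0}\int|G(e^\delta x)-G(x)|^2\frac{dx}x\,d\delta.
\]
Fix $v$ equal to $1$ on $[-1,2]$, and put $E(x)=\int_0^xv(y(u))\,dE_f(u)$. Define $x'=x+h(x)$ and $e^{\delta'}x'=e^\delta x+h(e^\delta x)$. Then
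\[
\sqrt x\,|G(e^\delta x)-G(x)|\ll|E(e^{\delta'}x')-E(x')|+|E(e^\delta x)-E(x)|+T^{-1}|E(x')-E(x)|.
\]
On the relevant range we have $0\leq\delta'\leq\delta$, $d\delta'/d\delta\asymp1$ and $dx'/dx\asymp1$. Changing variables and applying Plancherel's theorem to $E$, we obtain
\[
T\int_{RT/2}^\infty|\tilde G|^2dt\ll T\int|D_v(t)|^2\Bigl(\min(\delta_0^2,t^{-2})+\frac{T^{-2}}{1+t^2}\Bigr)dt.
\]
For $T\leq T'\leq TX^\kappa$, the hypotheses give $\int_{|t|\leq T'}|D_v|^2\ll T'(T'/T)^{1/2}U\cD(0)$. The range $|t|>TX^\kappa$ and the term containing $T^{-2}$ contribute $O(X^{-\kappa/4})$, by \eqref{eq:pointwise}. The total is therefore $O(R^{-1/2}U\cD(0))$.
\end{proof}

In the applications $T$ exceeds a fixed power of $X$. Integrating by parts $J$ times then shows that the polar part of $E_f$ contributes $O(X^{-10}\|\Omega\|)$ to the inner integral in $\mathcal I(\Omega;T)$. We may therefore replace that integral by
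\begin{equation}\label{eq:D}
D(t):=\sum_nf(n)n^{-1/2-it}\,\Omega(y(n),t/T).
\end{equation}

\subsection{The trace-sum average for large $k$}

\begin{proposition}\label{prop:rmt}
Uniformly for $0\leq\eta\leq\frac12$, we have $\mathfrak D_k(\eta)=\frac{k!}{(2k-1)!}\bigl(1+O(e^{-k/5})\bigr)$.
\end{proposition}

\begin{proof}
By \cite[\S3]{Irfan}, $I_k(n;N)$ is non-decreasing in $N$ and equals $I_k(n;\infty):=k!\binom{n+k-1}{2k-1}$ for $N\geq n$. Hence
\[
\Upsilon(c):=1-\frac{(2k-1)!\,\delta_k(c)}{k!\,c^{2k-1}}
\]
is non-negative and non-decreasing, and it suffices to bound $\Upsilon(2)$.

Put $a=k/4$, $\varrho=e^{-a/N}$ and $V(z)=u\varrho z/(1-\varrho z)=\sum V_jz^j$, where $|u|=2a\sqrt k/N$. Let $\beta_j$ be the Fourier coefficients of $e^{\overline V-V}$ on the unit circle. The Borodin--Okounkov formula \cite{BO} states that
\[
\int_{\mathrm U(N)}|e^{\operatorname{Tr}V(g)}|^2dg=Z\det(1-K),\qquad Z=\exp\sum_jj|V_j|^2,
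\]
where $K$ has entries $\sum_{l\geq1}\beta_{i+l}\overline{\beta_{j+l}}$ for $i,j\geq N$. As $0\leq K\leq1$, the integral is at least $Z(1-\operatorname{tr}K)$. Parseval's identity for the derivative of $\sum\beta_jz^j$ on $|z|=\varrho^{-1/2}$ gives $\sum j^2|\beta_j|^2\varrho^{-j}\leq Ne^{O(\sqrt k)}$. Thus
\[
\operatorname{tr}K=\sum_{j>N}(j-N)|\beta_j|^2\leq e^{-a+O(\sqrt k)}.
\]
Averaging over the argument of $u$, we find that
\[
\sum_{l\geq1}\frac{|u|^{2l}}{l!^2}\sum_n\varrho^{2n}\bigl(I_l(n;\infty)-I_l(n;N)\bigr)\leq Ze^{-a+O(\sqrt k)}.
\]
Keep the term $l=k$ and let $N\to\infty$. Since $Z\to e^k$, Fatou's lemma gives
\[
\frac{k^k}{k!}\int_0^\infty\Upsilon(c)\frac{(2a)^{2k}c^{2k-1}e^{-2ac}}{(2k-1)!}\,dc\leq e^{k-k/4+O(\sqrt k)}.
\]
This gamma density has mean $4$ and gives mass at least $\frac12$ to $[2,\infty)$. Hence $\Upsilon(2)\leq e^{-k/4+O(\sqrt k)}$.
\end{proof}

\section{Mean values of high powers of prime sums}\label{sec:powers}

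Let $f=\Lambda^{*k}$. We treat two cases together. In the \emph{unconditional case} we put $\kappa=\kappa_0$. In the \emph{conditional case} we assume RH and put $\kappa=\kappa_0/\log k$. Let
\[
\cD(y):=\frac{k!}{(2k-1)!}(L+Uy)^{2k-1}.
\]

\begin{proposition}\label{prop:main}
There are positive absolute constants $\kappa_0,c,k_0,J$ with the following property. If $k_0\leq k\leq L^c$, $L/U\leq e^k$ and $X^{1-\kappa}\leq T\leq X^2$, then
\[
\mathcal I(\Omega;T)\geq U\iint|\Omega|^2\cD\,dy\,d\tau+O\bigl(\varepsilon U\cD(0)\|\Omega\|^2\bigr),
\qquad\varepsilon=e^{-ck}\frac LU+\frac1L.
\]
In the conditional case this is an equality.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Let $\eta\leq\kappa/2$ and $T=X^{1-\eta}$. Apply Proposition~\ref{prop:transfer} with $\varrho=1$ and with $\kappa/2$ in place of $\kappa$. For Theorem~\ref{thm:A} take $U=\log2$, so that $\varepsilon\ll1/L$ once $C$ is large. For Theorem~\ref{thm:B} take $U=L/k$, so that $\varepsilon\ll ke^{-ck}$ once $X$ is large. Proposition~\ref{prop:rmt} identifies the main terms.
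\end{proof}

The rest of this section proves Proposition~\ref{prop:main}. The constants are chosen in the following order. Lemma~\ref{lem:econ} provides $\gamma$. We put $A=10^6/\gamma$ and $\mathfrak c(x)=Ax+2\sqrt x$, and fix $0<\theta\leq\gamma/40$ with $\mathfrak c(3\theta)\leq\gamma/10$. Then $\kappa_0$ is taken small, and finally $k_0$ is taken large. The notation $o(\cdot)$ refers to $k\to\infty$, uniformly in all other variables.

\subsection{Lowering the degree}
Let $d(W)$ be the distance from $W\in\mathbb C$ to $[0,\infty)$. Define
\[
\mathfrak q(u,v):=\tfrac12\bigl(|u|^2+|v|^2+d(u\bar v)\bigr),\qquad
\psi(W):=|W|-1-\log|W|+\tfrac12d(W).
\]
The function $\psi$ is non-negative and vanishes only at $W=1$. For integers $a,a'\geq1$,
\begin{equation}\label{eq:peak}
\frac{|u|^a|v|^{a'}}{\sqrt{a!\,a'!}}e^{-\mathfrak q(u,v)}
\leq\exp\Bigl(-\min(a,a')\,\psi\Bigl(\frac{u\bar v}{\sqrt{aa'}}\Bigr)\Bigr).
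\end{equation}
To see this, put $h(x)=x-1-\log x$. Since $a!\geq(a/e)^a$, we have $|u|^ae^{-|u|^2/2}/\sqrt{a!}\leq e^{-ah(|u|^2/a)/2}$, and also $h(x)+h(x')\geq2h(\sqrt{xx'})$. The left side of \eqref{eq:peak} is at most $1$ for all $a,a'\geq0$.

For an integer $j\geq1$, put
\[
Q_j(W):=(1-W^{-1})^j\sum_{i<j}\binom{j+i-1}iW^{-i},\qquad
Q_j^*(W):=4^j|1-W^{-1}|^j\bigl(1+|W|^{-j}\bigr).
\]

\begin{lemma}\label{lem:econ}
The function $1-Q_j(W)$ is a linear combination of the $W^{-i}$ with $j\leq i<2j$, with coefficients at most $8^j$ in modulus, and $|Q_j|\leq Q_j^*$. There is an absolute constant $0<\gamma<1/100$ such that
\[
Q_j^*(W)\leq\exp\Bigl(-j+\frac j{4\gamma}\psi(\lambda W)\Bigr)\qquad(W\neq0,\ 1\leq\lambda\leq1.001).
\]
\end{lemma}

\begin{proof}
The sum in $Q_j$ is the Taylor polynomial of $(1-z)^{-j}$ at $z=1/W$, and its coefficients add up to at most $4^j$. This proves the first assertions. If $|W-1|\leq1/100$, then $Q_j^*(W)\leq e^{-j}$. Otherwise $\psi(\lambda W)\gg1+|\log|W||$, while $Q_j^*(W)\leq4^j(1+1/|W|)^{2j}$.
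\end{proof}

\subsection{Blocks of primes}
Put $\xi(n)=k\log n/L$. Fix a smooth $\omega\geq0$, compactly supported in $(-1,1)$, with $\sum_{b\in\mathbb Z}\omega(x-b)=1$. For $0\leq b\leq B:=\lceil\kappa^{-1}\log(1+2k)\rceil$ and $\xi\geq0$, let
\[
\omega_b(\xi)=\omega\bigl(\kappa^{-1}\log(1+\xi)-b\bigr),\qquad\xi_b=e^{(b+1)\kappa}-1.
\]
Then $\sum_b\omega_b=1$ on $[0,2k]$, $\xi_B\leq3k$, and $B\ll_{\kappa_0}\log^2k$. On the support of $\omega_b$ we have $\xi\leq\xi_b\leq\xi+3\kappa(1+\xi)$. By Mertens' estimate,
\[
\sigma_b^2:=\sum_p\omega_b(\xi(p))\frac{\log^2p}p=\bigl(1+O(1/k)\bigr)\frac{L^2}{k^2}\int_0^\infty\xi\,\omega_b(\xi)\,d\xi,
\]
and in particular $\sigma_b\geq Lk^{-3/2}$. For a vector $\ba=(a_0,\ldots,a_B)$ of non-negative integers, define $|\ba|=\sum a_b$, $\ell(\ba)=\sum a_b\xi_b$ and
\[
Z_b(t):=\frac1{\sigma_b}\sum_n\frac{\Lambda(n)\omega_b(\xi(n))}{n^{1/2+it}},\qquad
M_{\ba}(t):=\prod_b\frac{Z_b(t)^{a_b}}{\sqrt{a_b!}}.
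\]
The Dirichlet polynomial $M_{\ba}$ has length at most $X^{\ell(\ba)/k}$. If $\br\leq\ba$ componentwise, then $|M_{\ba}|\leq|M_{\br}||M_{\ba-\br}|$.

Call $\ba$ \emph{admissible} if $|\ba|=k$ and $\ell(\ba)\leq(1+7\kappa)k$. There are $e^{o(k)}$ admissible vectors. Every $n$ occurring in \eqref{eq:D} has $\xi(n)\leq k+3$. The multinomial theorem therefore shows that, for such $n$, the coefficient of $n^{-1/2-it}$ in
\[
F(t):=\sum_{\ba\text{ admissible}}\nu_{\ba}M_{\ba}(t),\qquad
\nu_{\ba}:=k!\prod_b\frac{\sigma_b^{a_b}}{\sqrt{a_b!}},
\]
is $\Lambda^{*k}(n)$.

Put $\pi_b=\int_0^\infty4\xi e^{-2\xi}\omega_b(\xi)\,d\xi$, so that $\sum\pi_b\leq1$. Let $\pi(\ba)=k!\prod_b\pi_b^{a_b}/a_b!$ be the corresponding multinomial probability. We have $\sigma_b^2\leq(1+O(1/k))(L/2k)^2e^{2\xi_b}\pi_b$, and $L\cD(0)\geq k!(eL/2k)^{2k}$ by Stirling's formula. Hence
\begin{equation}\label{eq:nu}
\nu_{\ba}^2\ll e^{14\kappa k}L\cD(0)\,\pi(\ba).
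\end{equation}

\subsection{The random model}
Fix real $s,s'$. In this section, a \emph{polynomial} means a polynomial in the $Z_b(t+s)$, the $Z_b(t+s')$ and their conjugates, of degree $O(k)$, whose coefficients have absolute sum $k^{O(k)}$.

\begin{lemma}\label{lem:gauss}
There are unimodular constants $\epsilon_b$ with the following property. Put $u_b=Z_b(t+s)$, $v_b=\epsilon_bZ_b(t+s')$ and $\mathfrak q=\sum_b\mathfrak q(u_b,v_b)$. Then every polynomial $\Phi$ satisfies
\[
\E|\Phi|\leq e^{o(k)}\sup_{\mathbf u,\mathbf v\in\mathbb C^{B+1}}|\Phi|e^{-\mathfrak q}+e^{-k^{4/3}}.
\]
In particular, $\E|M_{\ba}|^2\leq e^{o(k)}$ whenever $|\ba|=O(k)$.
\end{lemma}

\begin{proof}
Give the primes the probability measure $\sigma_b^{-2}\omega_b(\xi(p))p^{-1}\log^2p$. Choose $\epsilon_b$ so that the inner product $\varpi_b$ of $p^{-is}$ and $\epsilon_bp^{-is'}$ is non-negative. Define $\alpha_b\geq\beta_b>0$ and $x_b,y_b$ by
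\[
\alpha_b^2=\frac{1+\varpi_b}2+\frac1k,\quad\beta_b^2=\frac{1-\varpi_b}2+\frac1k,\quad
u_b=\alpha_bx_b+\beta_by_b,\quad v_b=\alpha_bx_b-\beta_by_b.
\]
Dropping the subscripts, we have $\frac12(|u|^2+|v|^2)=\alpha^2|x|^2+\beta^2|y|^2$ and
\[
d(u\bar v)\leq\beta^2|y|^2+2\alpha\beta|xy|\leq2(\beta^2|x|^2+\alpha^2|y|^2).
\]
Thus $\mathfrak q\leq(1+2/k)|\mathbf z|^2$, where $\mathbf z=(x_b,y_b)_b\in\mathbb C^{2B+2}$.

For $\boldsymbol\lambda\in\mathbb C^{2B+2}$, write $2\Re\langle\mathbf z,\boldsymbol\lambda\rangle=2\Re\sum_pc_pp^{-it}+S$, where $S$ comes from the higher prime powers. The functions $(p^{-is}+\epsilon_bp^{-is'})/2\alpha_b$ and $(p^{-is}-\epsilon_bp^{-is'})/2\beta_b$ are orthogonal and have norm at most $1$. Since $\sum_b\omega_b\leq1$, Cauchy's inequality gives $\sum|c_p|^2\leq|\boldsymbol\lambda|^2$.

We have $\E\exp(2\Re\,cp^{-it})\leq e^{|c|^2}$ for every $c\in\mathbb C$. Also, $S$ is a sum over $p$ of independent centred variables of size $O(|\boldsymbol\lambda|k^2L^{-1}p^{-1}\log p)$. H\"older's inequality with exponents $1+1/k$ and $k+1$, together with Hoeffding's lemma for $S$, gives
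\[
\E\exp\bigl(2\Re\langle\mathbf z,\boldsymbol\lambda\rangle\bigr)\leq\exp\bigl((1+2/k)|\boldsymbol\lambda|^2\bigr).
\]
Integrating against a Gaussian measure in $\boldsymbol\lambda$, we obtain
\[
\E e^{(1-5/k)\mathfrak q}\leq\E e^{(1-3/k)|\mathbf z|^2}\leq k^{2B+2}.
\]
The range $\mathfrak q\leq k^{3/2}$ now gives the first term of the bound. The remaining range gives the second, since $|\Phi|\leq(k+\mathfrak q)^{O(k)}$. For the last assertion, take $s=s'$ and use \eqref{eq:peak}.
\end{proof}

Call a polynomial \emph{short} if each of its monomials is $P\overline{P'}$, where each of $P,P'$ is a product of shifted $Z_b$ whose $\xi_b$ add up to at most $(1-2\kappa)k$. If $\Phi$ is short and $\phi$ is smooth and supported in $[\frac1{16},16]$, then
\begin{equation}\label{eq:short}
\frac1T\int\phi(t/T)\Phi\,dt=\E\Phi\int\phi+O(X^{-\kappa}\|\phi\|_{C^2}).
\end{equation}
Indeed, for distinct $m,n\leq X^{1-2\kappa}$ we have $\hat\phi(T\log(m/n))\ll X^{-2\kappa}(m-n)^{-2}\|\phi\|_{C^2}$. Cauchy's inequality and the bound $\E|P|^2\leq k^{O(k)}$ then give \eqref{eq:short}.

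\subsection{Large values of the blocks}
For $A'>0$, put $\mathcal N_{A'}(t)=\sum_be^{-A'(1+\xi_b)}|Z_b(t)|^2$.

\begin{lemma}\label{lem:large}
\begin{enumerate}
\item[(i)] For $A'\geq3000$, the set of $t\in[T/4,6T]$ with $\sup_{|s|\leq1/U}\mathcal N_{A'}(t+s)>k$ has measure at most $Te^{-A'k/2000}$.
\item[(ii)] On RH, $\frac1T\int_{T/8}^{8T}|Z_b|^{8k}dt\leq k^{C_0k}$, where $C_0$ is absolute and independent of $\kappa_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b\geq1$, the function $u\mapsto\omega_b(ku/L)$ is compactly supported in $(0,3L)$, and its $j$-th derivative is $O((k^2/L)^j)$. The explicit formula therefore gives, for $t\asymp T$,
\begin{equation}\label{eq:explicit}
|Z_b(t)|\ll k^{122}\Bigl(1+\sum_\rho\frac{X^{3\max(\Re\rho-1/2,\,0)}}{(1+L|t-\Im\rho|)^{60}}\Bigr).
\end{equation}

(i) For $y=1,2,4,\ldots$, let $\Sigma_y$ be the sum of $|Z_b|^2$ over $y\leq1+\xi_b<2y$. If $\mathcal N_{A'}>k$, then $\Sigma_y>ke^{A'y/2}$ for some $y$.

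Suppose first that $y\leq k/8$, and put $m=\lfloor k/4y\rfloor\geq k/8y$. Then $\Sigma_y^m/m!$ is a sum of $e^{o(k)}$ terms $|M_{\bn}|^2$ with $\ell(\bn)\leq k/2$. By \eqref{eq:gallagher}, Lemma~\ref{lem:gauss} and $L/U\leq e^k$, this value of $y$ accounts for measure at most $Te^{k+o(k)-A'k/16}$.

If $y>k/8$, then $|Z_b|^{1/20}>e^{A'k/640}$ for some $b\geq1$. Raise \eqref{eq:explicit} to the power $1/20$ term by term. By \eqref{eq:density}, the sum of $X^{(3/20)\max(\Re\rho-1/2,0)}$ over $|\Im\rho|\leq T'$ is $O(T'\log T')$ for $T'\geq X^{3/4}$. Hence
\[
\frac1T\int_{T/4}^{6T}\sup_{|s|\leq1/U}|Z_b(t+s)|^{1/20}dt\ll k^7L/U.
\]
These values of $y$ therefore account for measure at most $Te^{k+o(k)-A'k/640}$.

(ii) The polynomial $|Z_0|^{8k}$ is short, so \eqref{eq:short} applies to it. For $b\geq1$, insert \eqref{eq:sel1} with $x=X^{1/(20k)}$ into \eqref{eq:explicit}. The primes in $S_x/\log x$ have $8k$-th moment $k^{O(k)}$, and the higher prime powers contribute $O(1)$.
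\end{proof}

From now on $|s|,|s'|\leq\sqrt T$, and we put $\mathfrak s=(2+U|s|+U|s'|)^{12000}$.

In the unconditional case, let $\mathcal G$ be the set of $t\in[T/2,4T]$ such that
\[
\mathcal N_{A(s)}(t+s)\leq k\quad\text{for all }|s|\leq\sqrt T,\qquad A(s):=A+\frac{4000}k\log(2+U|s|).
\]
Applying Lemma~\ref{lem:large}(i) near each point $s\in U^{-1}\mathbb Z$ shows that
\begin{equation}\label{eq:G}
\operatorname{meas}\bigl([T/2,4T]\setminus\mathcal G\bigr)\leq3Te^{-Ak/2000}.
\end{equation}
For $t\in\mathcal G$, the multinomial theorem gives $|M_{\br}(t+s)|^2\leq e^{A(s)(|\br|+\ell(\br))}k^{|\br|}/|\br|!$. Hence
\begin{equation}\label{eq:costU}
|M_{\br}(t+s)|^2\leq\mathfrak s\,e^{\mathfrak c(\vartheta)k}\qquad\text{if }|\br|+\ell(\br)\leq\vartheta k\leq3k.
\end{equation}

In the conditional case, let $\mathcal G=[T/2,4T]$ and $C_1=C_0+2$. Call $t$ \emph{exceptional} if some $|Z_b(t+s)|$ or $|Z_b(t+s')|$ exceeds $k^{C_1}$. Suppose that $\Phi$ has degree at most $2k$ and coefficient sum at most $k^{2k}$. By Lemma~\ref{lem:large}(ii) and H\"older's inequality, the exceptional $t$ contribute at most $k^{-k}$ to $\frac1T\int_{\mathcal G}|\Phi|$. We may thus ignore them in the upper bounds below. For all other $t$,
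\begin{equation}\label{eq:costRH}
|M_{\br}(t+s)|^2\leq k^{2C_1|\br|}\leq e^{22C_1\kappa_0k}\qquad\text{if }|\br|\leq11\kappa k.
\end{equation}
This estimate is the reason for the factor $1/\log k$ in our results.

In both cases we write $\langle\Phi\rangle=\frac1T\int_{\mathcal G}\Phi\,dt$.

\subsection{Atypical monomials}
Call an admissible vector \emph{typical} if
\[
\sum_b|a_b-k\pi_b|\leq\frac k{10}\qquad\text{and}\qquad\sum_{\xi_b>\sqrt k}a_b\xi_b\leq\theta k.
\]
If the first condition fails, then $\pi(\ba)\leq\prod_b(k\pi_b/a_b)^{a_b}\leq e^{-k/200}$ by Pinsker's inequality. If the second fails, then $\pi(\ba)\leq e^{-\theta k+o(k)}$, because $\sum_{\xi_b>\sqrt k}\pi_be^{\xi_b}=o(1)$. Thus
\begin{equation}\label{eq:atyp}
\pi(\ba)\leq e^{-\theta k/2}\qquad\text{if $\ba$ is not typical.}
\end{equation}

\begin{lemma}\label{lem:crude}
Every admissible $\ba$ satisfies $\pi(\ba)^{1/2}\langle|M_{\ba}(t+s)|^2\rangle\ll\mathfrak s\,e^{\theta k/20}$.
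\end{lemma}

\begin{proof}
Suppose that $\br\leq\ba$ and $\ell(\ba-\br)\leq(1-2\kappa)k$. Then $\langle|M_{\ba-\br}(t+s)|^2\rangle\leq e^{o(k)}$, by \eqref{eq:short} and Lemma~\ref{lem:gauss}. It remains to choose $\br$ and to bound $M_{\br}$ pointwise.

In the conditional case, take $r_b=\lceil10\kappa a_b\rceil$ and use \eqref{eq:costRH}.

In the unconditional case, suppose first that $\sum_{\xi_b\leq\sqrt k}a_b\xi_b\geq\sqrt\kappa\,k$. Take $r_b=\lceil10\sqrt\kappa\,a_b\rceil$ for $\xi_b\leq\sqrt k$ and $r_b=0$ otherwise, and use \eqref{eq:costU} with $\vartheta=25\sqrt\kappa$. If that sum is smaller, then at least $k/3$ of the factors of $M_{\ba}$ have $\xi_b\leq2\sqrt\kappa$, so $\pi(\ba)\leq2^k(8\kappa)^{k/3}$. We then take $\br=\ba$ and $\vartheta=3$. In each case the claim follows when $\kappa_0$ is small enough.
\end{proof}

\subsection{Typical monomials}
The next lemma is the main step.

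\begin{lemma}\label{lem:typical}
Let $\ba,\ba'$ be typical, and put $\Psi=M_{\ba}(t+s)\overline{M_{\ba'}(t+s')}$. If $\phi$ is smooth and supported in $[\frac12,4]$, then
\[
\langle\phi(t/T)\Psi\rangle=\E\Psi\int\phi+O\bigl(\mathfrak s\,e^{-\gamma k/4}\|\phi\|_{C^2}\bigr).
\]
\end{lemma}

\begin{proof}
Let $u_b,v_b$ be as in Lemma~\ref{lem:gauss}. Put $m_b=\min(a_b,a_b')$ and
\[
\mathcal B=\{b:\xi_b\geq\tfrac12,\ m_b\geq\sqrt k\}.
\]
Since $\sum_{\xi_b\geq1/2}\pi_b\geq2/e-o(1)$, typicality gives $\sum_{\mathcal B}m_b\geq k/2$. For $b\in\mathcal B$, put
\[
j_b=2\lfloor\gamma m_b\rfloor,\qquad W_b=\frac{u_b\bar v_b}{\sqrt{a_ba_b'}},\qquad Q^{(b)}=Q_{j_b}(W_b).
\]
Then $\sum_{\mathcal B}j_b\geq0.9\gamma k$. Call $S\subseteq\mathcal B$ \emph{heavy} if $\sum_Sj_b>0.4\gamma k$, and \emph{light} otherwise. Define
\[
\Pi:=\Psi\sum_{S\text{ light}}\ \prod_{b\in S}Q^{(b)}\prod_{b\in\mathcal B\setminus S}(1-Q^{(b)}).
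\]
The same sum over all $S$ equals $1$. Multiplying out the heavy terms therefore expresses $\Psi-\Pi$ as a signed sum of at most $3^{B+1}$ terms
\[
\Psi_S:=\Psi\prod_{b\in S}Q^{(b)},\qquad S\text{ heavy}.
\]
All of these expressions are polynomials, since $2j_b\leq m_b$.

\smallskip\noindent\emph{The heavy terms.}
Let $r_b$ be the least integer with $r_b\geq10\kappa a_b$ and $r_b\equiv a_b\pmod2$, and define $r_b'$ in the same way. Then $|\Psi_S|\leq|M_{\br}(t+s)M_{\br'}(t+s')|\,\Phi$, where
\[
\Phi:=|M_{\ba-\br}(t+s)M_{\ba'-\br'}(t+s')|\prod_{b\in S}Q^*_{j_b}(W_b).
\]
The integers $a_b-r_b$, $a_b'-r_b'$ and $j_b$ are even. For $b\in\mathcal B$, the first two are at least $m_b/2\geq j_b/(4\gamma)$. Hence $\Phi$ is a polynomial. Each of its monomials has degree at most $\frac12(a_b-r_b+a_b'-r_b')$ in $(u_b,v_b)$, and likewise in $(\bar u_b,\bar v_b)$. Since $(1-10\kappa)(1+7\kappa)\leq1-2\kappa$, the polynomial $\Phi$ is short.

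Apply \eqref{eq:peak} with exponents $a_b-r_b$ and $a_b'-r_b'$. For $b\in S$, the argument of $\psi$ is $\lambda W_b$ with $1\leq\lambda\leq1.001$. Lemma~\ref{lem:econ} then gives
\[
\Phi e^{-\mathfrak q}\leq\exp\Bigl(-\sum_{b\in S}j_b\Bigr)\leq e^{-0.4\gamma k}.
\]
By \eqref{eq:short} and Lemma~\ref{lem:gauss}, it follows that $\langle\Phi\rangle\leq e^{-0.4\gamma k+o(k)}$.

We have $|\br|\leq11\kappa k$. By typicality, we also have $|\br|+\ell(\br)\leq(21\kappa+2\theta+o(1))k\leq3\theta k$. The same bounds hold for $\br'$. Thus \eqref{eq:costU} or \eqref{eq:costRH} bounds the removed factors by $\mathfrak s\,e^{\gamma k/10}$, and so
\[
\langle|\Psi_S|\rangle\leq\mathfrak s\,e^{-0.3\gamma k+o(k)}.
\]
In the random model nothing needs to be removed. The same pointwise estimate with $\br=\br'=0$ gives $\E|\Psi_S|\leq e^{-0.4\gamma k+o(k)}$.

\smallskip\noindent\emph{The light terms.}
If $S$ is light, then $\sum_{\mathcal B\setminus S}j_b\geq\gamma k/2$. By Lemma~\ref{lem:econ} and the inequality $a^i(a-i)!\leq e^ia!$, the polynomial $\Pi$ is a combination of $e^{o(k)}$ terms
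\[
M_{\ba-\bi}(t+s)\overline{M_{\ba'-\bi}(t+s')},\qquad\ell(\bi)\geq\gamma k/4,
\]
with coefficients at most $e^k$. So $\Pi$ is short, and \eqref{eq:short} evaluates its mean. This completes the proof in the conditional case.

In the unconditional case we must also bound $\Pi$ outside $\mathcal G$. Let $\bn$ be $\ba-\bi$ or $\ba'-\bi$, so that $\ell(\bn)\leq(1-\gamma/5)k$. Put $\delta=\gamma/20$ and $n_b^+=\lceil(1+\delta)n_b\rceil$. Applying $x^{(1+\delta)n_b}\leq1+x^{n_b^+}$ with $x=|Z_b|^2/n_b$ gives
\[
|M_{\bn}|^{2+2\delta}\leq e^{3k}\prod_b\Bigl(1+\frac{|Z_b|^{2n_b^+}}{n_b^+!}\Bigr).
\]
By typicality, $\ell(\bn^+)\leq(1+\delta)\ell(\bn)+(B+1)\sqrt k+\theta k\leq(1-\gamma/10)k$. The right side is therefore short, and has mean at most $e^{4k}$ on $[T/2,4T]$. H\"older's inequality and \eqref{eq:G} now give
\[
\frac1T\int_{[T/2,4T]\setminus\mathcal G}|M_{\bn}(t+s)|^2dt\leq e^{4k}\bigl(3e^{-Ak/2000}\bigr)^{\delta/(1+\delta)}\ll e^{-10k}.
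\]
Hence the complement of $\mathcal G$ contributes $O(e^{-k})$ to the mean of $|\Pi|$.
\end{proof}

\subsection{The diagonal}

\begin{lemma}\label{lem:diag}
If $v$ is smooth and supported in $[-2,3]$, then
\[
\sum_n\frac{\Lambda^{*k}(n)^2}nv(y(n))=U\int v\cD\,dy+O\bigl(UL^{-1}\cD(0)\|v\|_{C^2}\bigr).
\]
\end{lemma}

\begin{proof}
The function $\sum_l\alpha^l\Lambda^{*l}/l!$ is multiplicative. Its value at $p^j$ is $c_j(\alpha\log p)$, where $\sum_jc_j(u)x^j=\exp(ux/(1-x))$. Hence $\sum_n\Lambda^{*k}(n)^2n^{-1-z}$ is $k!^2$ times the coefficient of $(\alpha\beta)^k$ in
\[
\prod_p\sum_{j\geq0}c_j(\alpha\log p)c_j(\beta\log p)p^{-j(1+z)}.
\]
We have $c_1(u)=u$ and $|c_j(u)|\leq(4/3)^je^{3|u|}$. For $|\alpha|,|\beta|\leq1/20$ and $0<\Re z\leq1$, the product is therefore $\exp(\alpha\beta\sum_pp^{-1-z}\log^2p)$ times a bounded holomorphic function. The prime sum is $z^{-2}+O(\log^C(10+|z|))$. Cauchy's estimate gives
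\[
\sum_n\frac{\Lambda^{*k}(n)^2}{n^{1+z}}=\sum_{j=0}^k\frac{k!^2}{(k-j)!}\frac{G_j(z)}{z^{2(k-j)}},
\qquad G_0=1,\quad|G_j(z)|\leq\log^{O(j)}(10+|z|).
\]
Apply Mellin inversion on $\Re z=2k/L$, where $\tilde v(z)\ll Ue^{2k}(1+|z|)^{-2}\|v\|_{C^2}$. The term $j=0$ gives the main term. Relative to $U\cD(0)\|v\|_{C^2}$, the terms with $1\leq j<k$ and $|z|\leq1$ contribute $\ll k\sum_{j\geq1}(Ck^3/L^2)^j$. The remaining parts contribute $\ll L(k^C/L^2)^k$. Both are $O(1/L)$ when $k\leq L^c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Expand $F(t+s)\overline{F(t+s')}$ into $e^{o(k)}$ terms indexed by $(\ba,\ba')$. If both vectors are typical, we use Lemma~\ref{lem:typical} and \eqref{eq:nu}. Otherwise, Cauchy's inequality, \eqref{eq:nu}, \eqref{eq:atyp} and Lemma~\ref{lem:crude} give
\[
\nu_{\ba}\nu_{\ba'}\langle|M_{\ba}(t+s)M_{\ba'}(t+s')|\rangle\ll\mathfrak s\,L\cD(0)\,e^{(14\kappa-\theta/8+\theta/20)k}.
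\]
The same bound holds in the random model, by Lemma~\ref{lem:gauss}. Therefore
\begin{multline*}
\bigl\langle\phi(t/T)F(t+s)\overline{F(t+s')}\bigr\rangle\\
=\E\bigl[F(t+s)\overline{F(t+s')}\bigr]\int\phi+O\bigl(\mathfrak s\,e^{-\theta k/30}L\cD(0)\|\phi\|_{C^2}\bigr).
\end{multline*}
Write $\Omega(y,\tau)=\int\hat\Omega(\lambda,\tau)e^{-i\lambda y}d\lambda$. Then
\begin{equation}\label{eq:fourier}
D(t)=\int\hat\Omega(\lambda,t/T)X^{i\lambda/U}F(t+\lambda/U)\,d\lambda.
\end{equation}
Take $J=13000$. Since $F\ll X^2$, the range $|\lambda|>U\sqrt T$ is negligible, and the decay of $\hat\Omega$ absorbs $\mathfrak s$. Applying the preceding formula with $\phi(\tau)=\hat\Omega(\lambda,\tau)\overline{\hat\Omega(\lambda',\tau)}$ gives
\[
\langle|D|^2\rangle=\int\sum_n\frac{\Lambda^{*k}(n)^2}n|\Omega(y(n),\tau)|^2d\tau
+O\bigl(e^{-\theta k/30}L\cD(0)\|\Omega\|^2\bigr).
\]
Lemma~\ref{lem:diag} evaluates the sum. Finally, $\frac1T\int|D|^2\geq\langle|D|^2\rangle$, with equality in the conditional case.
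\end{proof}

\subsubsection*{Related literature}
The approximation of monomials by polynomials of lower degree is classical; see Newman and Rivlin \cite{NR}. The use of Dirichlet polynomial moments to count large values, as in Lemma~\ref{lem:large}, follows Selberg and Soundararajan \cite{Sound}. Heap \cite{Heap} evaluates certain specially weighted long Dirichlet polynomials on RH, also without correlation estimates.

\section{Generalised von Mangoldt functions and the functional equation}\label{sec:fe}

We now assume RH and take $f=\Lambda_k^{*r}=\mu^{*r}*(\log^k)^{*r}$ and $U=\log2$. All constants, including $J$, may depend on $r$ and $\epsilon$. We suppose that
\begin{equation}\label{eq:range}
T^{r+\epsilon/2}\leq X\leq T^{r+1-\epsilon/2}.
\end{equation}
Call $g$ a \emph{cutoff} if it is supported in $[-1,2L]$ and $g^{(j)}\ll K^jj!^2$ for all $j\geq0$, with $K$ fixed. For $0\leq\Re z\leq1$, we then have
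\[
\tilde g(z):=\int g(u)e^{uz}du\ll LX^{2\Re z}e^{-c\sqrt{|z|}}.
\]

\begin{lemma}\label{lem:mobius}
Fix $m\geq1$. If $g$ is a cutoff and $h$ is $1$ or $\mu^{*r}$, then
\[
\frac1T\int_{T/4}^{8T}\Bigl|\sum_n\frac{h(n)g(\log n)}{n^{1/2+it}}\Bigr|^mdt\ll L^{O(1)}.
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be an integer with $A_1\log L\leq\Delta\leq\frac14\log T$, where $A_1$ is a large constant, and put $x=T^{1/\Delta}$. Consider the terms with $n$ prime in the two polynomials $\sum\Lambda_x(n)n^{-\sigma-it}/\log n$ and $S_x(t)/\log x$ of \eqref{eq:sel2}. Let $\mathcal E_\Delta$ be the set of $t$ for which one of these two prime sums exceeds $\Delta$ somewhere in $[t-L^3,t+L^3]$. Applying \eqref{eq:gallagher} to their $j$-th powers, with $j=\lfloor\Delta/8\rfloor$, gives
\[
\operatorname{meas}\mathcal E_\Delta\ll TL^4(C\log L/\Delta)^j.
\]
The higher prime powers contribute $O(\log L)$ to \eqref{eq:sel2}.

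Write the sum in the lemma as the integral of $\tilde g(z)$ against $\zeta(\frac12+it+z)$ or $\zeta(\frac12+it+z)^{-r}$, on the line $\Re z=1/\log x$. The pole of $\zeta$ and the range $|\Im z|>L^3$ are negligible, because $\log|\zeta(\sigma+iu)|\ll\log L\,\log(2+|u|)$. For $t\notin\mathcal E_\Delta$, the sum is therefore $O(Le^{C'\Delta})$, where $C'$ is independent of $A_1$. After enlarging $C'$, this bound holds trivially for all $t$ when $\Delta$ takes its largest value. If $A_1$ is large enough, then $\operatorname{meas}\mathcal E_\Delta\ll Te^{-2mC'\Delta}$. Summing over $\Delta$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\cD_T$ be the right side of \eqref{eq:C}. We shall show that, in the range \eqref{eq:range},
\begin{equation}\label{eq:goal}
\mathcal I(\Omega;T)=U\cD_T\Bigl(\iint|\Omega|^2dy\,d\tau+O(k^{-1/2}\|\Omega\|^2)\Bigr).
\end{equation}
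We have $d\log\cD_T/d\log T\ll k/L$. The theorem then follows from Proposition~\ref{prop:transfer}, with $\varrho(T')=\cD_{T'}/\cD_T$ and a small fixed $\kappa$. We may assume that $\|\Omega\|\leq1$.

\smallskip\noindent\emph{Localisation.}
Fix a function $\Theta$ which is $0$ on $(-\infty,-1]$, is $1$ on $[0,\infty)$, and satisfies $\Theta^{(j)}\ll K^jj!^2$. Put $\delta=\epsilon/(8r)$ and
\begin{align*}
g_0(u)&=u^k\bigl(\Theta(u)-\Theta(u-(1-\delta)\log T)\bigr),\\
g_1(u)&=u^k\bigl(\Theta(u-(1-\delta)\log T)-\Theta(u-\log T-5)\bigr).
\end{align*}
Since $k\leq L^{1/4}$, both $g_0/((1-\delta)\log T)^k$ and $g_1/(\log T)^k$ are cutoffs.

The difference $\log^km-g_0(\log m)-g_1(\log m)$ is supported on $m\geq50T$. Suppose that it occurs in one of the $r$ factors $\log^k$ of $f$, and fix the other variables in \eqref{eq:D}. The sum over $m$ is then smooth, and is negligible by Poisson summation because $m>t$. Put
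\[
G_i(t)=\sum_m\frac{g_i(\log m)}{m^{1/2+it}},\qquad
\mathcal M(t)=\sum_d\frac{\mu^{*r}(d)\bigl(\Theta(\log d)-\Theta(\log d-2L)\bigr)}{d^{1/2+it}}.
\]
Then \eqref{eq:fourier} holds with $F=(G_0+G_1)^r\mathcal M$ and $|\lambda|\leq T^{1/10}$, up to an error $O(1/T)$. By H\"older's inequality and Lemma~\ref{lem:mobius}, the terms containing $G_0$ have mean square
\begin{equation}\label{eq:small}
\ll L^{O(1)}(1-\delta)^k(\log T)^{2rk}.
\end{equation}
This is $O(\cD_T/L)$ once $k\geq C\log L$.

\smallskip\noindent\emph{The dual sum.}
Put $T_0=t/2\pi$, and write the functional equation as $\zeta(s)=\chi(s)\zeta(1-s)$. For $|v|\leq\sqrt T$, Stirling's formula gives
\[
\chi(\tfrac12+it+iv)=\chi(\tfrac12+it)\,T_0^{-iv}\bigl(1+O((1+v^2)/T)\bigr).
\]
Insert this into the Mellin integral for $G_1$ on the critical line. For $s\ll T^{1/10}$, we obtain
\[
G_1(t+s)=\chi(\tfrac12+it)\,T_0^{-is}\sum_l\frac{g_1(\log(T_0/l))}{l^{1/2-i(t+s)}}+O(T^{-1/2}).
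\]
On RH, both $G_1$ and $\mathcal M$ are at most $T^{o(1)}$ here. Write $l=l_1\cdots l_r$ and $Y=X/T_0^r$. Up to an error $O(T^{-1/3})$, the contribution of $G_1^r\mathcal M$ to $D(t)$ is therefore
\[
\chi(\tfrac12+it)^r\sum_{d,l_1,\ldots,l_r}\frac{\mu^{*r}(d)}{\sqrt{dl}}\Bigl(\frac ld\Bigr)^{it}
\prod_{i=1}^rg_1\Bigl(\log\frac{T_0}{l_i}\Bigr)\,\Omega\Bigl(\frac1U\log\frac d{lY},\frac tT\Bigr).
\]
In this sum $l\ll T^{r\delta}$ and $d\ll lX/T^r$. Any two of its terms therefore satisfy $dl',d'l\ll T^{1-\epsilon/4}$. As $|\chi(\frac12+it)|=1$, repeated integration by parts shows that only the terms with $dl'=d'l$ contribute to the mean square.

In those terms we may replace $g_1(u)$ by $u_+^k$, where $u_+=\max(u,0)$. The error is again of size \eqref{eq:small}, since the weights $1/(dl')$ and the divisor factors add up to $L^{O(1)}$. Put $\tau=t/T$ and $V(x)=|\Omega(U^{-1}\log x,\tau)|^2$. It remains to evaluate, for each $\tau$,
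\[
\Sigma:=\sum_{dl'=d'l}\frac{\mu^{*r}(d)\mu^{*r}(d')}{dl'}\,V\Bigl(\frac d{lY}\Bigr)
\prod_{i=1}^r\Bigl(\log\frac{T_0}{l_i}\Bigr)_+^k\Bigl(\log\frac{T_0}{l_i'}\Bigr)_+^k.
\]

\smallskip\noindent\emph{The diagonal of the dual sum.}
Put $\alpha=k/\log T_0$. On the line $w=\alpha(1+iv)$, define
\[
d\mathfrak m(w)=\frac{k!}{2\pi i}\,\frac{T_0^w}{w^{k+1}(\log T_0)^k}\,dw.
\]
Then $(\log(T_0/l))_+^k=(\log T_0)^k\int l^{-w}d\mathfrak m(w)$. The measure $\mathfrak m$ has total mass $1$, and $|d\mathfrak m|\ll\sqrt k\,(1+v^2)^{-(k+1)/2}dv$. With $\tilde V(z)=\int V(x)x^{z-1}dx$, Mellin inversion gives
\[
\frac{\Sigma}{(\log T_0)^{2rk}}=\int\frac1{2\pi i}\int_{(1/L)}\mathcal Z\,Y^z\tilde V(z)\,dz\prod_{i=1}^rd\mathfrak m(w_i)\,d\mathfrak m(w_i').
\]
Here $\mathcal Z$ is the absolutely convergent Euler product whose factor at $p$ is
\[
\int_0^{2\pi}\frac{(1-e^{i\varphi}p^{-1/2-z})^r(1-e^{-i\varphi}p^{-1/2})^r}
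{\prod_{j=1}^r(1-e^{-i\varphi}p^{-1/2-w_j+z})(1-e^{i\varphi}p^{-1/2-w_j'})}\,\frac{d\varphi}{2\pi}.
\]
Collecting the terms of order $1/p$ shows that
\[
\mathcal Z=\mathcal A\cdot\frac{\zeta(1+z)^{r^2}\prod_{i,j}\zeta(1+w_i+w_j'-z)}{\prod_i\zeta(1+w_i)^r\zeta(1+w_i')^r},
\]
where $\mathcal A$ is holomorphic and bounded when all real parts are at most $1/20$ in modulus. Every Euler factor is $1$ at the origin, so $\mathcal A(0)=1$.

We have $\mathcal Z\ll L^{O(1)}$ on the contours. The range in which some $|v|$ exceeds $1$ has $|\mathfrak m|$-measure $O(2^{-k/3})$, and is negligible. In the remaining range $w_i,w_i'\asymp\alpha$. There we replace $\mathcal Z\tilde V(z)$ by
\[
\tilde V(0)\,\frac{\prod_i(w_iw_i')^r}{z^{r^2}\prod_{i,j}(w_i+w_j'-z)}.
\]
For $|z|\leq1$ this changes the integrand by $O(\alpha^{r^2+1}|z|^{-r^2})$. The range $|z|>1$ contributes $O(\alpha^{2r^2})$ to either integral. The total error is thus $O(\alpha^{r^2+1}L^{r^2-1}\log L)$.

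Now move the $z$-contour to the left. Since $\log Y\asymp L$, the residue at $z=0$ is
\[
\tilde V(0)\,\frac{(\log Y)^{r^2-1}}{(r^2-1)!}\Bigl(\frac\alpha2\Bigr)^{r^2}
\Bigl(1+O\Bigl(\frac1k+\sum_i(|v_i|+|v_i'|)\Bigr)\Bigr).
\]
We have $\int|v|\,|d\mathfrak m|\ll k^{-1/2}$. Replacing $T_0$ by $T$ changes the result by a factor $1+O(k/L)$. Hence $\Sigma=\cD_T(\tilde V(0)+O(k^{-1/2}))$. Since $\tilde V(0)=U\int|\Omega(y,\tau)|^2dy$, integrating over $\tau$ gives \eqref{eq:goal}.
\end{proof}

\subsubsection*{Related literature}
Lester \cite{Lester} evaluates the variance of the divisor functions in a range where the functional equation produces a short dual sum. The proof above uses the same principle. Here the dual sum is short because a large power of the logarithm concentrates each smooth variable near $T$. Lemma~\ref{lem:mobius} is an application of Soundararajan's method \cite{Sound}; for negative moments of $\zeta$ itself, see Bui and Florea \cite{BF}.

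\end{document}
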